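\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathds Z}
\newcommand{\PP}{\mathds P}
\newcommand{\EE}{\mathds E}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathrm e}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\br}{\bar\rho}

\begin{document}
\title[Random walk on the planar incipient infinite cluster]{Laws of the iterated logarithm for random walk on the planar incipient infinite cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the simple random walk on Kesten's incipient infinite cluster of bond percolation on $\Z^2$. We prove that its quenched return probability, its mean exit times and the volumes of resistance balls fluctuate by powers of $\log\log$ in both directions. This answers the planar case of an open problem of Fan, Huang and Kumagai. We also determine the upper and lower envelopes of all these quantities, some up to constants and the others up to a factor $(\log\log)^{o(1)}$. The smallest values of the return probability are produced by trees of thin corridors. The proofs do not use conformal invariance.
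\end{abstract}
\maketitle

\section{Introduction}

A critical percolation cluster does not homogenize: it is as irregular on large scales as on small ones. There are therefore two different questions about the random walk on it. The first is how the walk behaves at a typical large time. The second is how far the walk on one fixed cluster departs from this behaviour as time runs through all scales. This paper answers the second question in the plane.

We start by recalling the model. Let $\PP$ be bond percolation on $\Z^2$ with parameter $1/2$, and let $\La_n=[-n,n]^2$. Kesten \cite{Kes86a} proved that the limit
\[
\nu(\cdot)=\lim_{L\to\infty}\PP[\,\cdot\mid 0\lra\partial\La_L]
\]
exists on local events. Under $\nu$ the cluster $\mathcal G$ of the origin is infinite, and it is called the incipient infinite cluster (IIC). Write $p_t(0,0)$ for the on-diagonal heat kernel of the walk on $\mathcal G$.

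For the IIC of a tree, Barlow and Kumagai \cite{BK06} showed that the heat kernel has fluctuations of $\log\log$ order. Fluctuation results followed for other random trees \cite{CK08,BCK21}. Fan, Huang and Kumagai \cite{FHK26} gave general criteria for such fluctuations (their Assumptions B and C) and checked them for one-dimensional critical long-range percolation. They posed as an open problem to do the same for the IIC on $\Z^d$, for $d=2$ and $d\ge11$.

We solve the problem for $d=2$, and we find the size of the fluctuations. The results are unconditional and are stated in terms of the typical resistance and volume at scale $n$. They are easiest to read when these grow like powers $n^\zeta$ and $n^{D}$. Put $d_s=2D/(D+\zeta)$, and let $1/\varphi(t)$ be the typical value of $p_t(0,0)$. Theorem \ref{thm-lil} then says that, almost surely,
\begin{equation}\label{eq-intro}
\limsup_{t\to\infty}\frac{\log(\varphi(t)p_t(0,0))}{\log\log\log t}=d_s-1,\qquad
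\liminf_{t\to\infty}\frac{\log(\varphi(t)p_t(0,0))}{\log\log\log t}=-\Big(1+\frac D2-d_s\Big).
\end{equation}
For $D=91/48$ and the numerical value $d_s\approx1.318$, these exponents are about $0.318$ and $-0.630$.

The second exponent is not the one that volume fluctuations suggest. The largest resistance balls would give only $-(1-d_s/2)$. The walk spreads further when the cluster happens to be a planar tree of corridors that are thin near the root and wide near the leaves. It crosses the thin corridors quickly and is distributed almost evenly among the leaves.

The proof has three main ingredients.
\begin{itemize}
\item[(1)] We show that resistance diameters and conductances of a box have exponential moments on their natural scale (Proposition \ref{prop-exp}). Both are subadditive functionals of boxes. The work lies in showing that they have the same scale and that their means grow polynomially.
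\item[(2)] We show that the IIC takes any prescribed shape made of $O(\log\log n)$ blocks, possibly of different sizes, at infinitely many scales $n$, with control of the resistances and volumes inside (Proposition \ref{prop-blue}).
\item[(3)] We bound the heat kernel from above through harmonic measure (Theorem \ref{thm-harm}), and from below through a cutoff function that ignores the bad blocks (Theorem \ref{thm-cut}). The two bounds have matching exponents.
\end{itemize}

Several ideas come from earlier work. The moment recursion in (1) is modelled on those for long-range percolation in \cite{Bau23,FH26}. Random paths were used to glue resistances in \cite{BDG20}. The counting argument in Lemma \ref{lem-count} is in the spirit of Kesten's pattern theorem \cite{Kes63} and of \cite{AG91}. Exponential moments for the volume are known \cite{BCKS99,Kiss14}. Prescribing the shape of the medium is the method of \cite{BCK21,FHK26}. Theorem \ref{thm-cut} is a version of Davies' method \cite{Dav87}, with a cutoff inequality of the kind studied in \cite{AB15}.

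Section 2.1 states the estimates for walks on deterministic graphs. Section 2.2 reviews what is known about the planar IIC and states the main theorems, which are proved in Section 3. The results of Section 2.1 are proved in Section 4.

\section{Framework and main results}

\subsection{General theory}\label{sec-gen}
Let $G$ be an infinite, connected, locally finite and recurrent graph with root $0$ and unit conductances. Let $\mu$ be the degree measure and $\|\cdot\|$ the norm of $\ell^2(\mu)$. For an edge $e$ with endpoints $e^\pm$, put $\nabla f(e)=f(e^+)-f(e^-)$, and let $\D(f)=\sum_e\nabla f(e)^2$. The walk $X$ jumps at rate one to a uniformly chosen neighbour. Its law is $\mathbf P_x$, its heat kernel is $p_t(x,y)=\mathbf P_x[X_t=y]/\mu_y$, and $\tau_U$ is its exit time from $U$. We write $R$ for the effective resistance, $B(x,r)=\{y:R(x,y)\le r\}$ and $\bm V(x,r)=\mu(B(x,r))$.

The first proposition is standard; compare \cite{BK06,FHK26}.

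\begin{proposition}\label{prop-std}
Let $U\ni x$ be finite, $R_U=R(x,U^c)$ and $r,t>0$. Then
\begin{itemize}
\item[\rm(1)] $p_t(x,x)\le \e\,(r/t+1/\bm V(x,r))$;
\item[\rm(2)] $\mathbf P_x[\tau_U\le t]\le \e\,(r+t/\bm V(x,r))/R_U$ and $p_{2t}(x,x)\ge \mathbf P_x[\tau_U>t]^2/\mu(U)$;
\item[\rm(3)] $\frac12R_U\bm V(x,R_U/4)\le\mathbf E_x[\tau_U]\le R_U\,\mu(U)$;
\item[\rm(4)] if $x\notin A\cup A'$, then $\mathbf P_x[X\text{ hits $A$ no later than }A']\le R(x,A')/R(x,A)$.
\end{itemize}
\end{proposition}

These bounds are not sharp for the lower envelopes. There we use the next two theorems.

\begin{theorem}\label{thm-cut}
Let $U\ni0$ be finite, and let $\xi:G\to[0,H]$ satisfy $\xi(0)=0$, $\xi=H$ outside $U$, and $|\nabla\xi|\le A$. Suppose that for some $T>0$ and all finitely supported $f$,
\begin{equation}\label{eq-cs}
\sum_e\big(f(e^-)^2+f(e^+)^2\big)\nabla\xi(e)^2\le A\big(\D(f)+\|f\|^2/T\big).
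\end{equation}
Then there is $C=C(A)$ such that for $1/H\le\lambda\le1/C$ and $r,t>0$,
\[
\mathbf P_0[\tau_U\le t]\le C\,\e^{C\lambda^2t/T-\lambda H}\Big(\D(\xi)\big(\lambda^2r+T/\bm V(0,r)\big)\Big)^{1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm-harm}
Let $U\ni0$ be finite, and let $A_1,\dots,A_k$ be disjoint finite sets that cover its outer boundary. Put $h=\max_i\mathbf P_0[X_{\tau_U}\in A_i]$. Suppose that for some $s,v>0$ and all $f\in\ell^2(\mu)$,
\begin{equation}\label{eq-leaf}
\sum_i\max_{A_i}f^2\le\big(\|f\|^2+s\D(f)\big)/v .
\end{equation}
Then $p_{8s}(0,0)\le 8h/v+2\,\mathbf P_0[\tau_U>s]^2\max_{x\in U}p_{6s}(x,x)$.
\end{theorem}

\subsection{The planar incipient infinite cluster}
Kesten \cite{Kes86b} proved that the walk on $\mathcal G$ is subdiffusive, and \cite{DHS13} gave a quenched version. In high dimensions the spectral dimension is $4/3$ \cite{KN09}, and scaling limits of critical clusters and their walks were obtained recently \cite{BH26,CCF26}.

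In the plane, the main advance is due to \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY26}. For site percolation on the triangular lattice they prove convergence of the resistance metric and of the walk. They obtain superpolynomial tail bounds for resistances, and they identify the heat kernel of the IIC almost surely up to a factor $t^{o(1)}$. They also remark that their tightness proof uses only arm estimates that hold on $\Z^2$. Convergence to CLE$_6$ on $\Z^2$ has since been announced in \cite{OAI26}. So the tightness of resistances in Sections \ref{sec-up} and \ref{sec-low} should not be regarded as new. We give an independent proof on $\Z^2$, in a form that leads to exponential moments. To our knowledge, no fluctuation result was known for the walk on a planar IIC.

Let $\pi(m,n)=\PP[\La_m\lra\partial\La_n]$ and $\pi(n)=\pi(0,n)$. The scales of resistance, volume and time are
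\[
\rho(n)=\EE_\nu[R(0,\partial\La_n)],\qquad v(n)=n^2\pi(n),\qquad T(n)=\rho(n)v(n).
\]
Non-integer arguments are rounded up. Define
\[
\mathsf n(t)=\min\{n\ge1:T(n)\ge t\},\qquad \varphi(t)=v(\mathsf n(t)),\qquad \psi(r)=v\big(\min\{n\ge1:\rho(n)\ge r\}\big).
\]
The first theorem identifies the typical orders.

\begin{theorem}\label{thm-typ}
There are $c,C>0$ such that for all $t,r,n,\lambda\ge1$, each of
\[
\varphi(t)p_t(0,0),\qquad \frac{\bm V(0,r)}{\psi(r)},\qquad\frac{\mathbf E_0[\tau_{B(0,r)}]}{r\psi(r)},\qquad\frac{\mathbf E_0[\tau_{\La_n}]}{T(n)}
\]
lies in $[1/\lambda,\lambda]$ with $\nu$-probability at least $1-C\exp(-\lambda^c)$.
\end{theorem}

Write $\ell$ for $\log\log$ of the running parameter $t$, $r$ or $n$.

\begin{definition}
A deterministic function $F$ is an \emph{upper envelope} of a random function $Q$ if, for every $\varepsilon>0$, almost surely
\[
\limsup\ell^{-\varepsilon}Q/F=0\quad\text{and}\quad\limsup\ell^{\varepsilon}Q/F=\infty .
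\]
It is \emph{sharp} if $c\le\limsup Q/F\le C$ almost surely, for some constants $0<c<C<\infty$. We call $F$ a (sharp) \emph{lower envelope} of $Q$ if $1/F$ is a (sharp) upper envelope of $1/Q$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm-lil}
Put $\Phi_-(t)=\ell\,v(\mathsf n(t/\ell^2))$ and $\Phi_+(t)=\ell\,v(\sqrt\ell\,\mathsf n(t/\ell^2))$. The following envelopes hold under $\nu$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
&\text{lower envelope}&\text{upper envelope}\\\hline
p_t(0,0)&1/\Phi_+(t)&1/\Phi_-(t)\quad\text{\rm(sharp)}\\
\bm V(0,r)&\ell\,\psi(r/\ell)\quad\text{\rm(sharp)}&\ell\,\psi(r)\\
\mathbf E_0[\tau_{B(0,r)}]&r\ell\,\psi(r/\ell)&r\ell\,\psi(r)\\
\mathbf E_0[\tau_{\La_n}]&\ell^2\,T(n/\ell)&\ell^2\,T(n/\sqrt\ell)\quad\text{\rm(sharp)}
\end{array}
\]
Moreover, there is $\kappa>0$ such that, for large values of the parameter, every upper envelope is at least $\ell^\kappa$ times the typical order of Theorem \ref{thm-typ}, and every lower envelope is at most $\ell^{-\kappa}$ times the typical order.
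\end{theorem}

\begin{remark}
(1) Suppose that $\rho(Kn)/\rho(n)=K^{\zeta+o(1)}$ and $v(Kn)/v(n)=K^{D+o(1)}$ as $K\to\infty$, uniformly in $n$. Then the first row of the table is \eqref{eq-intro}. This regularity is expected in view of \cite{DMMY26,OAI26}, but we neither prove nor use it.

(2) The assumptions in \cite{FHK26} are written with a power $r^{d_f}$. We verify the corresponding events with $\psi(r)$ in its place; see Remark \ref{rem-ass}. We do not treat $d\ge11$.
\end{remark}

\section{Proof of Theorems \ref{thm-typ} and \ref{thm-lil}}

\subsection{Preliminaries}
Euclidean distances are in the supremum norm. We put $\La_n(z)=z+\La_n$, and $A_z(m,n)$ is the annulus between $\partial\La_m(z)$ and $\partial\La_n(z)$. Paths are self-avoiding, and a dual path crosses only closed edges unless stated otherwise. We ignore the rounding of lengths to integers. We use the following known facts.

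\begin{itemize}
\item[(P1)] The Harris--FKG, BK and Reimer inequalities and the RSW theorem \cite{Gri99,Rei00}. In particular,
\[
\pi(l,n)\asymp\pi(l,m)\pi(m,n),\qquad c\,m/n\le\pi(m,n)\le C(m/n)^c .
\]
The maximal number of edge-disjoint open crossings of an annulus or rectangle of fixed shape has a uniform exponential tail. A rectangle of aspect ratio $j$ is crossed lengthwise with probability at most $C\e^{-cj}$.
\item[(P2)] The probability of four alternating arms across $A_0(m,n)$ is at most $C(m/n)^{1+c}$ \cite[Appendix B]{SS11}. There is $a\in(0,1)$ such that, for $n\ge8m$ and $m\ge16$, it is at least $c(m/n)^{2-a}$. The lower bound still holds if we require that in $A_0(m,2m)$ and $A_0(n/2,n)$ the arms lie in disjoint fixed cones around the four half-axes, with the open arms horizontal \cite{Kes87,Nol08,DMT21}.
\item[(P3)] The probability of an open and a dual arm from radius $m$ to radius $n$ in a half-plane is at most $Cm/n$ \cite{Nol08,DMT21}.
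\item[(P4)] Let $E^+$ and $E^-$ be disjoint sets of edges. Let $\mathcal A$ be an event that is increasing in the edges of $E^+$ and decreasing in those of $E^-$. Let $\mathcal O$ be increasing and determined by $E^+$, and let $\mathcal O^*$ be decreasing and determined by $E^-$. Then $\PP[\mathcal A\cap\mathcal O\cap\mathcal O^*]\ge\PP[\mathcal A]\PP[\mathcal O]\PP[\mathcal O^*]$. This follows from Harris' inequality after conditioning on the other edges; see \cite{Kes87,Nol08}.
\end{itemize}
A \emph{lane} is a polygonal strip whose width is comparable to its length. By RSW and (P4), we can add to $\mathcal A$ boundedly many open paths along lanes in $E^+$, and dual paths along lanes in $E^-$, at the cost of a constant factor in probability. We call this \emph{wiring}.

Let $R_O$ denote the resistance in the open subgraph of a region $O$. By Thomson's principle,
\[
R_O(A,A')=\min_\sigma\mathcal E(\sigma),\qquad \mathcal E(\sigma)=\sum_e\sigma(e\in\gamma)^2,
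\]
where $\sigma$ ranges over probability measures on open paths $\gamma$ from $A$ to $A'$ in $O$. Passing to subpaths does not increase the energy $\mathcal E$. Conditioning on an event of probability $\theta$ multiplies it by at most $\theta^{-2}$. Finally, $\mathcal E$ is convex, and $\sqrt{\mathcal E}$ is subadditive under concatenation.

For dyadic $n\ge16$, a \emph{box} of side $n$ is a square $b=x+[0,n]^2$ with $x\in\frac n2\Z^2$. Its \emph{core} is the concentric square of side $n/2$, and $b^+$ is the concentric square of side $3n$. The cores of boxes of side $n$ tile the plane. A path \emph{crosses} $b$ if it has a subpath from $b$ to $\partial b^+$. Define
\[
S(b)=\sum_{\mathsf C}\max_{x,y\in\mathsf C}R_{b^+}(x,y),\qquad
M(b)=\#\{x\in b:x\lra\partial b^+\},\qquad
Y(b)=1/R(b,\partial b^+).
\]
The sum is over the open clusters $\mathsf C$ of the configuration restricted to $b$ that have Euclidean diameter at least $n/8$. All three variables depend only on the edges of $b^+$.

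Let $\chi_b$ be the equilibrium potential between $b$ and $\partial b^+$, so that $\D(\chi_b)=Y(b)$. Let $\mathcal B$ be a family of boxes whose sets $b^+$ have bounded overlap. Suppose that every open path from $A$ to $A'$ crosses at least $j$ of them. Then every such path has length at least $j$ for the edge weights $\sum_b|\nabla\chi_b|$. Testing the Dirichlet principle with the weighted distance from $A$ gives
\begin{equation}\label{eq-ext}
1/R(A,A')\le Cj^{-2}\sum_{b\in\mathcal B}Y(b).
\end{equation}

\begin{lemma}\label{lem-cover}
{\rm(1)} Let $\mathcal B$ be a family of boxes whose cores cover all but $k$ edges of a connected open graph. Suppose that the cluster of this graph is not contained in the interior of any of these boxes. Then any two vertices of the graph are at resistance at most $k+\sum_{b\in\mathcal B}S(b)$. If $k=0$, the resistance may be restricted to $\bigcup b^+$.

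{\rm(2)} Let $B$ be a box of side $Kn$, with $K\ge16$. Summing over boxes $b$ of side $n$,
\[
S(B)\le\sum_{b\subset B}S(b),\qquad M(B)\le\sum_{b\subset B}M(b),\qquad Y(B)\le CK^{-2}\sum_{b\ \rm middle}Y(b).
\]
Here $b$ is a middle box if it meets the middle half of the annulus $B^+\setminus B$.
\end{lemma}

\begin{proof}
(1) If an edge lies in the core of $b$, its cluster in $b$ reaches $\partial b$ and so is counted in $S(b)$. These clusters and the $k$ other edges cover the graph. Apply the triangle inequality along a chain of them without repetition.

(2) Every edge of $B$ lies in some $b\subset B$, at distance at least $n/4$ from $B\setminus b$. So the argument of (1) applies to each cluster counted in $S(B)$. Distinct clusters of $B$ contain distinct clusters of $b$, which gives the first inequality. The second is clear. The third is \eqref{eq-ext}, since a path that crosses $B$ crosses at least $cK$ middle boxes.
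\end{proof}

We also use Rosenthal's inequality \cite{Ros70}. Split the boxes into boundedly many classes, within which the sets $b^+$ are disjoint. For $F\in\{S,M,Y\}$, $p\ge2$ and any $CK^2$ boxes of equal side, it gives
\begin{equation}\label{eq-ros}
\Big\|\sum_bF(b)\Big\|_p\le C_p\big(K^2\,\EE F(b)+K^{2/p}\|F(b)\|_p\big).
\end{equation}

\subsection{The growth of resistances}\label{sec-up}
Let $\br(n)=\EE S(b)$ for a box of side $n$. We extend $\br$ to all $n\ge1$ by rounding up to an admissible side.

Put $Q^{\rm h}=[-k,k]\times[-\frac k2,\frac k2]$ and $Q^{\rm v}=[-\frac k2,\frac k2]\times[-k,k]$. Let $W(k,t)$ be the event that $Q^{\rm h}$ has an open left-right crossing and the left-right resistance of $Q^{\rm v}$ is at least $t$. We call a translate of this event a \emph{resistor}. It is increasing in the edges of $Q^{\rm h}\setminus Q^{\rm v}$ and decreasing in those of $Q^{\rm v}\setminus Q^{\rm h}$. So we can wire open paths to both ends of the crossing. We can also wire dual left-right crossings into the top and bottom parts of $Q^{\rm v}$, and further dual paths to these.

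We shall use the following \emph{barrier argument}. Suppose that these two dual crossings are joined by dual paths to the two boundary arcs of a domain that lie between two other arcs $I$ and $I'$. Then every open path $\gamma$ from $I$ to $I'$ in the domain contains a left-right crossing of $Q^{\rm v}$. Indeed, otherwise some top-bottom path of the dual lattice in $Q^{\rm v}$ avoids $\gamma$. It meets both dual crossings, and so it completes a curve that separates $I$ from $I'$ and avoids $\gamma$.

\begin{proposition}\label{prop-growth}
For $n,K\ge1$ we have $cK^a\le\br(Kn)/\br(n)\le CK^2$. Moreover, $\PP[W(k,c\br(k))]\ge c$ for all dyadic $k\ge16$.
\end{proposition}

Fix $p=8/a$, and let $u(n)=\|S(b)\|_p$ for a box of side $n$. Call a dyadic $n$ a \emph{record} if $u(m)\le(m/n)^{a/2}u(n)$ for all dyadic $16\le m\le n$.

\begin{lemma}\label{lem-resistor}
If $n$ is a record and $4n\le k\le An$, then $\PP[W(k,cu(n))]\ge c(A)>0$.
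\end{lemma}

\begin{proof}
For bounded $n$, open the horizontal axis of $\La_k$ and close all other edges. So assume that $n$ is large. Put $u=u(n)$, which is at least $cn^{a/2}$. All constants below are independent of $n$.

\emph{Step 1: two points at large resistance.} By Lemma \ref{lem-cover} and \eqref{eq-ros},
\[
u\le C_pK^2\br(n/K)+C_pK^{-a/4}u .
\]
Fix $K$ so that the last coefficient is at most $1/2$, and let $B$ be a box of side $n/K$. Then $\EE S(B)\ge cu$ and $\|S(B)\|_2\le u$. The number of clusters counted in $S(B)$ is tight by (P1). By the Paley--Zygmund inequality there is $c_1>0$ such that, with probability at least $c_1$, the box $B$ contains an open path $\gamma$ whose endpoints are at $R_{B^+}$-distance at least $c_1u$.

For every $\eta>0$, Markov's inequality gives
\[
\PP\big[S(b)\ge\eta u\text{ for some box $b$ of side at most $\delta n$ meeting }B^+\big]\le C\eta^{-p}\delta^2 .
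\]
An open path of diameter $d\ge4$ lies in a cluster counted in $S(b)$, for some box $b$ of side in $[4d,8d)$. Hence, for every $\eta>0$ and for $\delta$ small enough, the following holds with probability arbitrarily close to one:
\begin{equation}\label{eq-equi}
\begin{gathered}
\text{the vertices of any open path of diameter at most $\delta n$ that meets}\\
\text{the $(n/2K)$-neighbourhood of $B$ are at mutual $R_{B^+}$-distance at most $\eta u$.}
\end{gathered}
\end{equation}
In the next two steps we discard finitely many events, of total probability at most $c_1/2$.

\emph{Step 2: moving the points to the boundary of a rectangle.} Take $h$, a small multiple of $n$, such that \eqref{eq-equi} holds with $\eta=c_1/4$ and $\delta n=4h$. For $z\in3h\Z^2$, consider the maximal subpaths of $\gamma$ in $\La_{2h}(z)$ that meet $\La_{3h/2}(z)$. Together these cover $\gamma$. Each of them crosses $A_z(3h/2,2h)$, so their number is tight by (P1).

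Choose a minimal subcover, with time intervals $[s_i,t_i]$ and centres $z_i$, $1\le i\le j$. Order it so that $s_i<s_{i+1}\le t_i<t_{i+1}$. For $1<i<j$, the subpath $\gamma[s_i,t_i]$ joins two boundary points of $\La_{2h}(z_i)$ inside that square. For $i<j$, the subpath $\gamma[s_{i+1},t_i]$ does the same in the rectangle $\La_{2h}(z_i)\cap\La_{2h}(z_{i+1})$, whose sides have length $h$ or $4h$.

Apply the triangle inequality along $s_1,t_1,s_2,t_2,\dots,s_j,t_j$. The first and last pieces contribute at most $c_1u/2$ together. We obtain a rectangle $Q$ with corners in $h\Z^2$, and points $x',y'\in\partial Q$ that are connected in $Q$, with $R_{B^+}(x',y')\ge c_2u$.

\emph{Step 3: replacing the points by small squares.} Take $\delta_1$ such that \eqref{eq-equi} holds with $\eta=c_2/100$ and $\delta=2\delta_1$. The lines of the grid $h\Z^2$ in $B^+$ are covered by $C/\delta'$ squares of radius $\delta'n$. So the upper bound in (P2) gives, for every $\delta$, a small $\delta'$ such that the following holds with probability arbitrarily close to one. For every $x$ on these lines, at most one cluster of $\La_{\delta n}(x)$ meets both $\La_{\delta'n}(x)$ and $\partial\La_{\delta n}(x)$.

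Use this first with $(\delta,\delta')=(\delta_1,\delta_2)$. If $|x'-y'|\le\delta_2n$, then $x'$ and $y'$ are connected in $\La_{\delta_1n}(x')$, contrary to \eqref{eq-equi}. So $|x'-y'|>\delta_2n$.

Use it next with $(\delta,\delta')=(\delta_2/4,\delta_3)$, and put $s=\delta_3n/100$. Any open path from $\La_{100s}(x')$ to $\La_{100s}(y')$ starts at a vertex that is connected to $x'$ in $\La_{\delta_2n/4}(x')$. By \eqref{eq-equi}, this vertex is within resistance $c_2u/100$ of $x'$. The same holds at the other end. Concatenating, we get
\[
R_{B^+}\big(\La_{100s}(x'),\La_{100s}(y')\big)\ge c_2u/2 .
\]

Round $x'$ and $y'$ to a net of spacing $s$ on $\partial Q$. There are boundedly many outcomes. Hence there is a deterministic triple $(Q,x,y)$ for which the following two events hold together with probability at least $c$:
\[
\La_s(x)\lra\La_s(y)\text{ in }Q,\qquad R_{\widetilde Q}\big(\La_{10s}(x),\La_{10s}(y)\big)\ge c_2u/2 .
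\]
Here $\widetilde Q$ is the $s$-neighbourhood of $Q$ with the interiors of $\La_{10s}(x)$ and $\La_{10s}(y)$ removed.

\emph{Step 4: wiring.} Translate $B$ to the centre of $\La_k$. Let $E^+$ consist of $\La_{3s}(x)$, $\La_{3s}(y)$ and two lanes that join these squares to the left and right sides of $Q^{\rm h}$ and avoid $\widetilde Q$. Let $E^-$ consist of the two arcs of the collar $\widetilde Q\setminus Q$ and two lanes that join them to the top and bottom of $Q^{\rm v}$. The cyclic order around $Q$ allows $E^+$ and $E^-$ to be disjoint.

The first event of Step 3 is increasing and does not depend on $E^-$. The second is decreasing and does not depend on $E^+$. So we can wire open circuits around $\La_s(x)$ and $\La_s(y)$, and paths along all the lanes and collar arcs. Then $Q^{\rm h}$ has an open left-right crossing. By the barrier argument applied to $\widetilde Q$, every open left-right crossing of $Q^{\rm v}$ joins $\La_{10s}(x)$ to $\La_{10s}(y)$ in $\widetilde Q$. So $W(k,c_2u/2)$ holds.
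\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Let $n$ be a record, $k=4n$, and let $B$ be a box of side $N\ge100k$. Let $z$ range over a grid of mesh $10k$ within distance $N/8$ of the centre of $B$. Let $\Pi_z$ be the following event.
\begin{itemize}
\item There is a resistor $W(k,cu(n))$ at $z$.
\item Its open crossing is joined in $B$ to the left and right sides of $B$.
\item Its two dual crossings are joined to the top and bottom of $B^+$, within the vertical strip through $B$.
\end{itemize}
By Lemma \ref{lem-resistor}, the lower bound in (P2) for $A_z(2k,N/4)$, and wiring, we have $\PP[\Pi_z]\ge c(k/N)^{2-a}$. By the barrier argument, every open path in $B^+$ between the left and right sides of $B$ passes through all the resistors for which $\Pi_z$ holds. These are disjoint, so $S(B)\ge cu(n)\#\{z:\Pi_z\text{ holds}\}$. Taking expectations,
\begin{equation}\label{eq-series}
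u(N)\ge\br(N)\ge c(N/n)^au(n).
\end{equation}

Now let $N$ be any admissible side, and let $n$ be the last record with $n\le N$. Then $u(N)\le(N/n)^{a/2}u(n)$, and \eqref{eq-series} forces $N\le Cn$. Thus every scale is within a bounded factor of a record, and \eqref{eq-series} gives $\br(KN)\ge cK^au(N)$ for $K\ge400$. Lemma \ref{lem-cover} gives $\br(KN)\le CK^2\br(N)$ for $K\ge16$. Together these show that $u\asymp\br$, and they give the stated inequalities for all $K$. The last claim follows from Lemma \ref{lem-resistor} applied to the last record not exceeding $k/4$; it is trivial for $k<64$.
\end{proof}

\subsection{Every crossing has large resistance}\label{sec-low}

\begin{proposition}\label{prop-low}
For every $\varepsilon>0$ there is $\eta>0$ such that $\PP[R(b,\partial b^+)\le\eta\br(n)]\le\varepsilon$ for all boxes $b$ of side $n$.
\end{proposition}

Call a square $\La_r(z)$ \emph{$\delta$-separated} if there is no $x\in\partial\La_r(z)$ with the following property: $\La_{\delta r}(x)$ is joined to $\partial\La_{r/4}(x)$ by three edge-disjoint arms, two of which have opposite types and lie on the same side of $\partial\La_r(z)$. For $\delta r\ge1$,
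\begin{equation}\label{eq-sep}
\PP[\La_r(z)\text{ is not $\delta$-separated}]\le C\delta^{c}.
\end{equation}
Indeed, points within $\delta'r$ of a corner contribute at most $C\delta'^{\,c}$, by the one-arm bound. The other points contribute at most $C\delta^{-1}(\delta/\delta')^{1+c}$, by (P3) and Reimer's inequality. Take $\delta'$ to be a small power of $\delta$.

\begin{lemma}\label{lem-count}
For every $\varepsilon>0$ there are $\theta,\eta>0$ such that, for all large $s$, the following event has probability at most $\varepsilon$. For some $z\in\La_{s/10}$, two disjoint dual paths cross $A_z(\theta s,4s)$, and each of the two sectors between them carries a probability measure on open crossings with energy at most $\eta\br(s)$.
\end{lemma}

\begin{proof}
Let $r_i=16^{-i}s$ for $1\le i\le L$, and let $\theta=16^{-L-1}$. Let $z_i$ be a point of $\frac{r_i}8\Z^2$ nearest to $z$. There are at most $C^L$ possible sequences $(z_i)$. For each of them, the separation events of the squares $\La_{r_i}(z_i)$ are independent. By \eqref{eq-sep} we can fix a universal $\delta$ such that, outside an event of probability $2^{-L}$, at least $L/2$ of these squares are $\delta$-separated, whatever $z$ is. We also assume that $\La_s$ is $\delta_0$-separated, where $\delta_0$ is chosen below.

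\emph{Outer ends.} Suppose that the event of the lemma holds. Follow all the crossings outwards and stop them on $\partial\La_s$. Each continues beyond its stopping point, and this continuation is a third arm. So the open stopping points are at distance at least $\delta_0s$ from the dual ones. Divide $\partial\La_s$ into arcs of length $\delta_0s/2$. Condition each of the two measures on its most likely arc, and call these arcs $I$ and $I'$. The two dual paths end in different components of $\partial\La_s\setminus(I\cup I')$. There are at most $C\delta_0^{-2}$ pairs $(I,I')$, and we fix one of them.

\emph{Inner ends.} Let $\La=\La_r(z')$ be one of the $\delta$-separated squares $\La_{r_i}(z_i)$, and put $s'=\delta r/20$. Follow the paths inwards from $\partial\La_s$ and stop them on $\partial\La$. As before, each stopping point is at distance at least $\delta r$ from all stopped paths of the other type. Condition the two measures once more. We obtain points $x_1,\dots,x_4$, in cyclic order, from a net of spacing $s'$ on $\partial\La$, such that the squares $P_j=\La_{4s'}(x_j)$ are well separated and the following event $G(\La,x_1,\dots,x_4)$ holds in $\La_s\setminus\La$.
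\begin{itemize}
\item There are measures of energy at most $t:=C\delta_0^{-2}\eta\br(s)$ on open paths from $I$ to $\La_{s'}(x_1)$, and from $I'$ to $\La_{s'}(x_3)$, that avoid $P_2\cup P_4$.
\item There are dual paths from the two components of $\partial\La_s\setminus(I\cup I')$ to $\La_{s'}(x_2)$ and $\La_{s'}(x_4)$ that avoid $P_1\cup P_3$.
\end{itemize}

\emph{Inserting two resistors.} This event is increasing in the edges of $P_1\cup P_3$, decreasing in those of $P_2\cup P_4$, and independent of the interior of $\La$. Place inside $\La$ two resistors of size $r/64$ and resistance $c\br(r)$, at distance at least $r/3$ from each other. Wire them in series between open circuits in $P_1$ and $P_3$. Wire their top and bottom dual crossings to dual circuits in $P_2$ and $P_4$. By Proposition \ref{prop-growth} and the barrier argument,
\[
\PP[G(\La,x_1,\dots,x_4)]\le C\,\PP[G'(\La)],
\]
where $C$ is universal and $G'(\La)$ is the event that:
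\begin{itemize}
\item[(a)] both resistors are present, and every open path from $I$ to $I'$ in $\La_s$ passes through each of them from left to right;
\item[(b)] some probability measure on such paths has energy at most $4t$ on the edges outside $\La_{2r}(z')$.
\end{itemize}

\emph{Counting.} Choose $\eta$, depending on $L$ and $\delta_0$, so that $4t$ is less than the resistance $c\br(r_i)$ for every $i$. Suppose that $G'$ holds for two squares, of radii $r$ and $r'$. By (a) for the second and (b) for the first, the doubled first square meets both resistors of the second. Hence $4r\ge r'/3$, and by symmetry $r=r'$. The centres are then within $3r$ of each other.

So $G'(\La)$ holds for at most $C$ squares, and $\sum_\La\PP[G'(\La)]\le C$. The expected number of squares for which some event $G$ holds is therefore at most $C$. But on the event of the lemma there are at least $L/2$ of them, for some pair $(I,I')$. The probability in question is thus at most $C\delta_0^c+2^{-L}+C\delta_0^{-2}/L$. Choose $\delta_0$ and then $L$.
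\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-low}]
We may assume that $n$ is large and $b=\La_{n/2}$. By (P1) and Menger's theorem there is $k$ such that, with probability at least $1-\varepsilon$, some circuit of the dual lattice surrounds the origin in $A_0(3n/4,5n/4)$ and crosses at most $k$ open edges. Call these edges defects.

Put $s_0=n/100$. For $0\le j\le k^2$, take $\theta_j$ and $\eta_j$ from Lemma \ref{lem-count} with error $\varepsilon k^{-2}(s_j/n)^2$, and put $s_{j+1}=\theta_js_j/100$. With probability at least $1-C\varepsilon$, the event of that lemma occurs for no $j$ and no centre $z\in b^+$.

The intervals $(\theta_js_j/2,10s_j]$ are disjoint, so one of them contains no distance between two defects. Fix this $j$. The defects then fall into groups. Each group lies in a square $\La_{\theta_js_j/2}(z)$, and the corresponding squares $\La_{4s_j}(z)$ are disjoint.

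Suppose that $\sigma$ is a measure on open paths from $b$ to $\partial b^+$ with energy at most $\eta\br(n)$. Each of these paths crosses the circuit an odd number of times, always at defects. So in some square $\La_{4s_j}(z)$, one of its excursions crosses one excursion of the circuit an odd number of times. At most $k$ excursions of the circuit contain a defect. Hence one of them plays this role with $\sigma$-probability at least $1/k$.

The two ends of this excursion are dual crossings of $A_z(\theta_js_j,4s_j)$. The two ends of each corresponding open excursion are open crossings in the two different sectors. They define measures of energy at most $k^2\eta\br(n)$. If $\eta$ is small, this is less than $\eta_j\br(s_j)$ for every $j$, and we have a contradiction.
\end{proof}

\subsection{Exponential moments}
We use the usual Peierls bound. Suppose that each box of side $n$ is bad with small enough probability, in a way that depends only on the edges within distance $10n$ of it. Then, for any given box,
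\begin{equation}\label{eq-peierls}
\PP[\text{some connected family of $j$ boxes containing it has more than $j/2$ bad boxes}]\le\e^{-j}.
\end{equation}

\begin{lemma}\label{lem-scale}
We have $\EE Y(b)\asymp1/\br(n)$ for boxes of side $n$. For $n,K\ge1$,
\begin{equation}\label{eq-scale}
c\,\pi(n,Kn)^{-2}\le\br(Kn)/\br(n)\le CK^2\pi(n,Kn)^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $n$ and $K$ dyadic and at least $16$. Let $B=\La_{N/2}$, where $N=Kn$. Call $b$ bad if $Y(b)>A/\br(n)$. For large $A$, Proposition \ref{prop-low} allows us to apply \eqref{eq-peierls}. Apply \eqref{eq-ext} to the middle boxes that are not bad. With probability at least $1-C\e^{-cK}$ we get
\[
Y(B)\le C/\br(n)\le CK^2/\br(N).
\]
This holds for every $K\le N/16$, and $Y(B)\le CN\le CN^3/\br(N)$ always. Hence $\EE Y(B)\le C/\br(N)$. Conversely, by RSW, Lemma \ref{lem-cover}(1) and Markov's inequality, $B$ is crossed with resistance at most $C\br(N)$ with probability at least $c$.

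Let $J_b$ be the event that two disjoint open arms go from $b^+$ to distance $N/16$ from it. It is independent of $S(b)$ and $Y(b)$. By the BK inequality, its probability is at most $C\pi(n,N)^2$. If a path from $B$ to $\partial B^+$ visits a middle box $b$, then $J_b$ holds. So $Y(B)\le CK^{-2}\sum_bY(b)\mathds 1_{J_b}$. Taking expectations gives the lower bound in \eqref{eq-scale}.

By RSW and Proposition \ref{prop-low}, with probability at least $c$ there is an open path from $\La_{N/4}$ to $\partial\La_{2N}$ and also $R(B,\partial B^+)\ge c\br(N)$. Cover a subpath from $B$ to $\partial B^+$ by cores of boxes $b$ of side $n$. All these boxes satisfy $J_b$. By Lemma \ref{lem-cover}(1), $c\br(N)\le\sum_bS(b)\mathds 1_{J_b}$ on this event, where the sum has $CK^2$ terms. Taking expectations gives the upper bound.
\end{proof}

For a box of side $n$, put
\[
Z(b)=S(b)/\br(n)+M(b)/v(n)+\br(n)Y(b).
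\]

\begin{proposition}\label{prop-exp}
There is $c>0$ such that $\EE\,\e^{cZ(b)}\le2$ for all boxes $b$.
\end{proposition}

\begin{proof}
Let $F_n$ be one of the three terms of $Z(b)$. We have $\EE F_n\le C$. Each of $\br(n)$, $v(n)$ and $n^2/\br(n)$ grows by a factor at least $cK^{a'}$ when $n$ is multiplied by $K$, for some $a'>0$. This follows from Proposition \ref{prop-growth}, (P1) and \eqref{eq-scale}, respectively. So Lemma \ref{lem-cover}(2) bounds $F_{Kn}$ by $CK^{-a'}$ times a sum of $CK^2$ finitely dependent copies of $F_n$.

Apply \eqref{eq-ros} with an exponent $p\ge4\vee(4/a')$ and $K$ large. This gives $\|F_{Kn}\|_p\le C+\frac12\|F_n\|_p$. Hence $\|F_n\|_4\le C_1$ for all $n$.

Next apply H\"older's inequality over the independent classes. For a large fixed $K$ it gives
\[
\EE\,\e^{2sF_{Kn}}\le(\EE\,\e^{sF_n})^{CK^2}.
\]
We claim that $\EE\,\e^{sF_n}\le\e^{2C_1s}$ for all $n$ and all $0\le s\le s_0$, if $s_0$ is small. For $n<16K$ this holds because $F_n$ is bounded. If it holds for $n$, then $\EE\,\e^{2sF_{Kn}}\le\e^{2C_1CK^2s_0}\le4$. Therefore
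\[
\EE\,\e^{sF_{Kn}}\le1+C_1s+s^2\EE[F_{Kn}^2\e^{sF_{Kn}}]\le1+C_1s+2C_1^2s^2\le\e^{2C_1s}.
\]
This proves the claim, and the proposition follows by H\"older's inequality.
\end{proof}

All families of boxes in this paper split into boundedly many classes with disjoint sets $b^+$. For any such family of $j$ boxes, we obtain
\begin{equation}\label{eq-sum}
\EE\exp\Big(c\sum_bZ(b)\Big)\le2^j .
\end{equation}

Call a box $b$ of side $n$ \emph{rich} if $M(b)\ge cv(n)$ and an open circuit surrounds $b$ in $b^+$. All the vertices counted in $M(b)$ are then joined to this circuit in $b^+$. We have $\EE M(b)\asymp v(n)$. So by Paley--Zygmund, RSW and FKG, a box is rich with probability at least $c$.

Call $b$ \emph{$A$-good} if $Y(b)\le A/\br(n)$ and every cluster of $b^+$ that crosses $b$ has the following two properties. It has at least $v(n)/A$ vertices. Its resistance diameter, restricted to the $5n$-neighbourhood of $b$, is at most $A\br(n)$.

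\begin{lemma}\label{lem-good}
As $A\to\infty$, the probability that a box is $A$-good tends to one, uniformly in its side.
\end{lemma}

\begin{proof}
The conditions on resistance follow from Proposition \ref{prop-exp} and Lemma \ref{lem-cover}(1). For the volume, we may assume that $n$ is large and $b=\La_{n/2}$. A crossing of $b$ contains a left-right crossing of $Q=[n/2,n]\times[-n,n]$, or the analogue for one of three rotated rectangles.

Let $\gamma_1$ be the lowest crossing of $Q$, and let $\gamma_{i+1}$ be the lowest crossing above $\gamma_i$ and disjoint from it. The number of these paths is tight, and every crossing meets one of them. Given $\gamma_1,\dots,\gamma_i$, all edges except those on or below $\gamma_i$ in $Q$ are unbiased. Replace the revealed edges by independent copies.

Let $z$ be the right endpoint of $\gamma_i$, and let $r=4^{-j}n$ with $2\le j\le L$. With probability at least $c$, independently in $j$, the upper right quarter of $A_z(r,2r)$ contains a rich box of side comparable to $r$, and an open path runs from this box anticlockwise in the annulus to the vertical half-line below $z$. This path meets $\gamma_i$, and until it does so it uses no replaced edge. So, with probability at least $1-(1-c)^{L-1}$, the cluster of $\gamma_i$ in $b^+$ has at least $c16^{-L}v(n)$ vertices.
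\end{proof}

\subsection{Bounds on the IIC at all large scales}
Let $\mathcal F_n$ be generated by the edges in $\La_n$, and let $U_n$ be the cluster of the origin in $\La_n$. For a configuration $\omega_n$ in $\La_n$, put
\[
q(l)=\PP[0\lra\partial\La_l\mid\omega_n].
\]
For $L\ge l\ge2n$, gluing with a circuit in $A_0(l/2,l)$ gives
\begin{equation}\label{eq-glue}
q(L)\asymp q(l)\,\pi(l,L).
\end{equation}
If $F\ge0$ depends on the edges in $A_0(l,N)$, then $\EE[F;0\lra\partial\La_L\mid\omega_n]\le q(l)\,\EE[F]\,\pi(N,L)$. Dividing by $q(L)$ and letting $L\to\infty$, we obtain
\begin{equation}\label{eq-comp}
\EE_\nu[F\mid\mathcal F_n]\le C(N/l)\,\EE[F].
\end{equation}
We usually apply this with $n=0$.

For dyadic $l\ge2^{10}$, let $\mathcal B_l$ be the family of boxes of side $l/64$ whose cores meet $A_0(l,2l)$. Put
\[
I(n)=1+\sum_{l\le n}(l/n)^a\sum_{b\in\mathcal B_l}Z(b).
\]
By Lemma \ref{lem-cover}(1) and the growth of $\br$ and $v$,
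\begin{equation}\label{eq-inner}
\max_{y\in U_n}R(0,y)\le CI(n)\br(n),\qquad\mu(\mathcal G\cap\La_n)\le CI(n)v(n).
\end{equation}
By \eqref{eq-comp}, Proposition \ref{prop-exp} and Jensen's inequality, $\EE_\nu\e^{cI(n)}\le C$. In particular $\rho(n)\le C\br(n)$. Conversely, $R(0,\partial\La_n)\ge1/Y(b)$ for a box $b$ centred at $0$ with side comparable to $n$, and \eqref{eq-comp} gives $\EE_\nu Y(b)\le C/\br(n)$. Hence
\[
\rho(n)\asymp\br(n),
\]
and we no longer distinguish between them. Each of $\rho$, $v$ and $T$ grows at least and at most polynomially. So multiplying $m$ or $K$ by a constant changes the expressions below only by constant factors.

\begin{proposition}\label{prop-all}
Let $m\ge16$ be dyadic, let $K$ be large, and put $N=\sqrt Km$. With $\nu$-probability at least $1-C\e^{-cK}$, the following hold.
\begin{itemize}
\item[\rm(1)] $\mu(\mathcal G\cap\La_N)\le CKv(m)$ and $c\rho(m)\le R(0,\partial\La_N)\le CK\rho(m)$.
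\item[\rm(2)] $\bm V(0,CK\rho(m))\ge cKv(m)$.
\item[\rm(3)] There is a set $O\subset\La_{Km}\cap B(0,CK\rho(m))$ such that $\mathbf P_0[\tau_O\le cK^2T(m)/\log K]\le1/2$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $I(100m)\le K$. We omit the boundedly many boxes of side $m$ within distance $20m$ of the origin; that region is handled by \eqref{eq-inner}. For events about the other boxes, \eqref{eq-comp} loses only a factor $CK$.

(1) By \eqref{eq-sum}, we may assume that $\sum Z(b)\le CK$ over the boxes of side $m$ that meet $\La_N$. The bound on $\mu$ follows. The upper bound on $R$ follows from Lemma \ref{lem-cover}(1). The lower bound follows from Lemma \ref{lem-cover}(2) for $Y(B)$, with $B$ centred at $0$ and of side comparable to $N$.

(2) Fix $A$ so that \eqref{eq-peierls} applies to $A$-good boxes. There are at most $C^K$ connected families of $K$ boxes that contain a given box. By \eqref{eq-sum} and \eqref{eq-peierls}, we may assume that each such family at the origin has $\sum Z(b)\le CK$ and contains at least $K/3$ good boxes.

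Assign to each edge a box of side $m$ whose core contains it. Let $O$ be the set of vertices reached from $0$ by an open path that uses at most $K$ boxes. Then $O\subset\La_{Km}$, and $O\subset B(0,CK\rho(m))$ by Lemma \ref{lem-cover}(1). An open path from $0$ crosses at least $K/3$ good boxes before it leaves $O$. At least $cK$ of them have disjoint sets $b^+$. Each of these contributes $v(m)/A$ vertices within resistance $C\rho(m)$ of $O$. This proves (2).

(3) Give the edges of $\mathcal G$ the weights $\sum_b|\nabla\chi_b|$, summing over the good boxes that meet $\La_{Km}$. Let $\xi$ be the weighted distance from $0$, truncated at $H=K/3$. Then $\xi=H$ outside $O$, $|\nabla\xi|\le C$ and $\D(\xi)\le CK^2/\rho(m)$.

The gradient of $\chi_b$ is carried by the clusters of $b^+$ that cross $b$. If $b$ is good and $x$ belongs to such a cluster, compare $f(x)$ with the smallest value of $|f|$ on the cluster. This gives
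\[
f(x)^2\le C\|f\|_b^2/v(m)+C\rho(m)\D_b(f),
\]
where the subscript restricts to the $5m$-neighbourhood of $b$. Multiply by $Y(b)\le C/\rho(m)$ and sum over $b$. We obtain \eqref{eq-cs} with $T=T(m)$.

Apply Theorem \ref{thm-cut} with $\lambda=12(\log K)/K$ and with $r=CK\rho(m)$ as in (2). For $t=cK^2T(m)/\log K$ with $c$ small, it gives $\mathbf P_0[\tau_O\le t]\le CK\cdot K^{-4}\cdot K^{3/2}\le1/2$.
\end{proof}

We now combine this proposition with Proposition \ref{prop-std}. Note that $R(0,B(0,r)^c)\le r+1$, and that $B(0,r)\subset\La_N$ if $r<R(0,\partial\La_N)$. For the lower bound on the heat kernel, we also use part (1) with $m$ replaced by a dyadic number comparable to $\sqrt Km$. With probability at least $1-C\e^{-cK}$, we get:
\begin{equation}\label{eq-bounds}
\begin{aligned}
&p_t(0,0)\le\frac C{Kv(m)} &&\text{for }t\ge K^2T(m),\\
&p_t(0,0)\ge\frac c{Kv(\sqrt Km)}&&\text{for }t\le cK^2T(m)/\log K,\\
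&\bm V(0,r)\le CKv(m),\quad\mathbf E_0[\tau_{B(0,r)}]\le CKT(m)&&\text{for }r\le c\rho(m),\\
&\bm V(0,r)\ge cKv(m),\quad\mathbf E_0[\tau_{B(0,r)}]\ge cK^2T(m)/\log K&&\text{for }r\ge CK\rho(m),\\
&\mathbf E_0[\tau_{\La_n}]\le CK^2T(m)&&\text{for }n\le\sqrt Km/2,\\
&\mathbf E_0[\tau_{\La_n}]\ge cK^2T(m)/\log K&&\text{for }n\ge Km.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-typ}]
Use \eqref{eq-bounds} with $K$ a small power of $\lambda$. In each line, choose $m$ so that the condition on the right is nearly an equality. If the first, fourth or sixth line would require $m<16$, then the typical scale is at most $K^C$. In that case the trivial bounds $p_t\le1$, $\bm V\ge1$ and $\mathbf E_0[\tau]\ge1$ suffice.
\end{proof}

Now take $K=A\log\log m$ with $A$ large. By the Borel--Cantelli lemma, \eqref{eq-bounds} holds almost surely for all large dyadic $m$. So none of the eight envelopes of Theorem \ref{thm-lil} is exceeded by more than a factor $(\log\ell)^C$. For the three sharp envelopes the factor is a constant. It remains to show that the envelopes are attained.

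\subsection{Prescribing the shape of the IIC}
Let $m=2^{k^2}$, and let $K=K_k$ be a large integer specified below. A \emph{blueprint} consists of:
\begin{itemize}
\item a number $N$ with $1000m\le N\le K^2m$;
\item a $\frac1{1000}$-Lipschitz width function $w:\mathds R^2\to[m,N/1000]$, equal to $m$ on $\La_{100m}$;
\item a connected finite union $\Gamma\subset\La_{2N}$ of axis-parallel segments, which contains $\partial\La_{20m}$, avoids the interior of $\La_{20m}$, and meets $\partial\La_{2N}$.
\end{itemize}
A box is \emph{adapted} if its side lies in $(w/4,w]$, with $w$ evaluated at its centre. Every point lies in the core of an adapted box. Let $\mathcal B_\Gamma$ be the family of adapted boxes whose cores meet $\Gamma$, and call $|\mathcal B_\Gamma|$ the \emph{cost}. The \emph{corridor} is
\[
\Omega=\{x:\operatorname{dist}(x,\Gamma)<50w(x)\}.
\]
Let $\mathcal B$ be the family of adapted boxes that meet the closure of $\Omega$ and avoid $\La_{5m}$.

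\begin{proposition}\label{prop-blue}
For every $C_0$ there is $c_0>0$ with the following property. Let $K_k=\lfloor c_0\log k\rfloor$, and for each large $k$ fix a blueprint of cost at most $C_0K_k$. Then $\nu$-almost surely the following hold for infinitely many $k$, with constants that do not depend on $C_0$.
\begin{itemize}
\item[\rm(B1)] $U_N\subset\Omega$.
\item[\rm(B2)] Every box of $\mathcal B_\Gamma$ is rich. The circuits of these boxes belong to a connected subgraph $\mathcal H$ of $\mathcal G$. The circuits of two boxes whose cores meet are joined in $\mathcal H$ within distance $15w$ of them.
\item[\rm(B3)] $I(32m)\le C\log K$. Every connected family of $j$ boxes of $\mathcal B$ has $\sum Z(b)\le C(j+\log K)$.
\item[\rm(B4)] For $x\in\Gamma$, consider an axis-parallel rectangle centred at $x$, of width $200w(x)$ and length $Cw(x)\log K$. Every open lengthwise crossing of it that lies in $\La_N\setminus\La_{20m}$ meets $\mathcal H$.
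\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the intersection of the following local events.
\begin{itemize}
\item Each $b\in\mathcal B_\Gamma$ is rich, and is joined by an open arm to distance $10w$ from its centre.
\item Each adapted box $b$ whose core meets $\partial\Omega\cap\La_N$ is surrounded by a dual circuit in $b^+$.
\end{itemize}
Events of the first kind are increasing, and those of the second kind are decreasing. The two kinds depend on disjoint sets of edges, all outside $\La_{9m}$. By FKG, $\PP[\mathcal W]\ge\e^{-CC_0K}$. If $\mathcal W'$ is obtained from $\mathcal W$ by omitting $j$ local events, then similarly
\begin{equation}\label{eq-omit}
\PP[\mathcal W']\le\e^{Cj}\,\PP[\mathcal W].
\end{equation}

Let $\mathcal H$ be the union of the circuits, the arms, and paths witnessing richness. If two cores meet, the two circuits surround a common point. So either they intersect, or the arm of the inner one crosses the outer one. Any open path from $0$ to $\partial\La_{20m}$ meets one of the circuits, so $\mathcal H\subset\mathcal G$. A path from $0$ that meets $\partial\Omega\cap\La_N$ would cross a dual circuit. Thus $\mathcal W$ implies (B1) and (B2).

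Let $n=4N_{k-1}$, where $N_{k-1}$ belongs to the previous blueprint. Then $n/m\le CK^24^{-k}$. Condition on the configuration $\omega_n$, and let $L\to\infty$. On $\mathcal W$, the connection $0\lra\partial\La_L$ is implied by two increasing events. The first is $0\lra\partial\La_{20m}$. The second is that a box of $\mathcal B_\Gamma$ at $\partial\La_{2N}$ is joined to $\partial\La_L$ outside $\La_{3N/2}$. Both are independent of the dual circuits. By RSW, the second has probability at least $K^{-C}\pi(4N,L)$. So FKG and \eqref{eq-glue} give
\begin{equation}\label{eq-den}
\PP[\mathcal W,\,0\lra\partial\La_L\mid\omega_n]\ge K^{-C}\,\PP[\mathcal W]\,q(m)\,\pi(4N,L).
\end{equation}
Since $q(L)\le q(m)\pi(4N,L)$, it follows that $\nu(\mathcal W\mid\mathcal F_n)\ge K^{-C}\e^{-CC_0K}$. This is at least $k^{-1/2}$ if $c_0$ is small.

Let $\nu'=\nu(\,\cdot\mid\mathcal W,\mathcal F_n)$. Suppose that $F\ge0$ depends on edges in $A_0(m/16,4N)$, and that these edges affect at most $j$ of the local events. Omit those events to form $\mathcal W'$. By independence,
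\[
\EE[F;\mathcal W,\,0\lra\partial\La_L\mid\omega_n]\le\EE[F]\,\PP[\mathcal W']\,q(m/16)\,\pi(4N,L).
\]
Together with \eqref{eq-omit} and \eqref{eq-den}, this gives
\begin{equation}\label{eq-insert}
\EE_{\nu'}[F]\le K^C\e^{Cj}\,\EE[F].
\end{equation}
The same bound holds with $j=0$ if $F$ depends on the edges in $A_0(l/2,4l)$, where $8n\le l\le m/8$. In that case the factor $q(m/16)$ is replaced by $q(l/2)\pi(4l,m)$, which is at most $Cq(m)$.

A family of $j$ boxes of $\mathcal B$ affects at most $Cj$ local events. There are at most $K^2C^j$ connected such families. By \eqref{eq-sum} and \eqref{eq-insert}, the second part of (B3) holds with $\nu'$-probability at least $9/10$. Similarly, by Jensen's inequality, the terms of $I(32m)$ with $l\ge8n$ sum to at most $C\log K$ with $\nu'$-probability at least $9/10$.

For (B4), it is enough to consider $K^2$ slightly wider and shorter rectangles. If one of them has a lengthwise crossing that avoids $\mathcal H$, then $\mathcal W$ and this crossing occur disjointly. By Reimer's inequality and (P1), the disjoint occurrence has probability at most $\PP[\mathcal W]K^{-C'}$. Here $C'$ is as large as we wish, if the constant in (B4) is large. It is determined by the edges in $A_0(9m,4N)$. By \eqref{eq-den}, (B4) therefore holds with $\nu'$-probability at least $9/10$.

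The intersection of these events with $\mathcal W$ belongs to $\mathcal F_{4N}$. Its conditional probability given $\mathcal F_n$ is at least $\frac12k^{-1/2}$. By L\'evy's conditional Borel--Cantelli lemma, it occurs infinitely often. Finally, the terms of $I(32m)$ with $l<8n$ have $\nu$-expectation at most $C(n/m)^a$. This is summable in $k$, so their sum is eventually at most $1$.
\end{proof}

\subsection{Tubes, rooms and trees}
We apply Proposition \ref{prop-blue} to three kinds of blueprint, and we work at a value of $k$ for which its conclusions hold. Note that $K\asymp\log\log m$. So $K\asymp\ell$ for all the times and radii below.

\subsubsection*{Tubes}
Take $w\equiv m$. Outside $\La_{20m}$, let $\Gamma$ follow a simple path of the lattice $1000m\Z^2$ that starts at $0$ and has length of order $Km$. We use two shapes. The first is straight, with $N\asymp Km$. The second winds back and forth in $\La_{N/2}$ before it leaves, with $N\asymp\sqrt Km$.

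Let $U(j)$ be the cluster of the origin in the part of the corridor up to arclength $jm$. Let $j_*\asymp K$ correspond to the point where $\Gamma$ first reaches $\partial\La_{0.9N}$. For $C\log K\le j\le j_*$,
\begin{equation}\label{eq-tube}
\mu(U(j))\asymp jv(m),\qquad\max_{y\in U(j)}R(0,y)\le Cj\rho(m),\qquad R(0,U(j)^c)\ge cj\rho(m).
\end{equation}
The first two estimates follow from (B2), (B3), \eqref{eq-inner} and Lemma \ref{lem-cover}(1). For the third, (B1) shows that any path leaving $U(j)$ runs along the corridor. It crosses at least $cj$ boxes from a connected family of $Cj$ boxes. Apply \eqref{eq-ext} and (B3).

Put $U=U(j_*)$ and $r=\delta K\rho(m)$, with $\delta$ a small constant. By \eqref{eq-tube},
\begin{equation}\label{eq-tube2}
U(c\delta K)\subset B(0,r)\subset U,\qquad\bm V(0,r)\asymp Kv(m),\qquad R(0,B(0,r)^c)\ge cr .
\end{equation}
Now $Kv(m)\asymp\ell\psi(r/\ell)$ and $\mathbf E_0[\tau_{B(0,r)}]\le(r+1)\bm V(0,r)$. So the lower envelopes in the second and third rows of Theorem \ref{thm-lil} are attained up to constants.

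By Proposition \ref{prop-std}(2), $\mathbf P_0[\tau_U>t]\ge1/2$ for $t=cK^2T(m)$. Hence
\[
p_{2t}(0,0)\ge c/(Kv(m))\ge c/\Phi_-(2t),
\]
and the upper envelope of the heat kernel is attained up to a constant.

By Proposition \ref{prop-std}(3), $\mathbf E_0[\tau_U]\asymp K^2T(m)$. For the straight tube, $U_{N/2}\subset U$. For the winding tube, $U\subset\La_N$. So both envelopes in the last row are attained up to constants.

\subsubsection*{Rooms}
Take $w\equiv m$, a multiple $L\asymp\sqrt K$ of $20$, and $N=10Lm$. Let $\Gamma$ consist of the lines of the grid $20m\Z^2$ in $A_0(20m,Lm)$, which we call the room, together with the positive horizontal axis from the room to $\partial\La_{2N}$.

Choose a vertex of $\mathcal H$ near each grid point. By (B2) and (B3), neighbouring chosen vertices are at resistance at most $C\rho(m)\log K$, using only edges within distance $Cm$ of them. These neighbourhoods have bounded overlap. The grid itself has resistance diameter at most $C\log K$. Transferring flows from the grid and using \eqref{eq-inner}, we see that all of $\mathcal H$ in the room lies in $B(0,r_0)$, where $r_0=C\rho(m)\log^2K$. Therefore
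\begin{equation}\label{eq-room}
\bm V(0,r_0)\ge cKv(m)\ge(\log\ell)^{-C}\,\ell\,\psi(r_0).
\end{equation}

Let $U$ be the cluster of the origin in the part of the corridor that ends at distance $m\log^4K$ beyond the room. As in \eqref{eq-tube}, $R(0,U^c)\ge c\rho(m)\log^4K\ge4r_0$.

Follow a path in $U$ from any vertex towards $0$, and stop it when it meets $\mathcal H$ or $\La_{20m}$. If it touches $\Gamma$, it meets a circuit of $\mathcal H$ within distance $Cm$. So, apart from a piece of diameter $Cm$, it stays in one cell of the grid or in the straight strips along the outside of $\Gamma$. By (B4) it then meets only $C\log K$ boxes. Hence $U\subset B(0,r)$ with $r=C\rho(m)\log^4K$. By Proposition \ref{prop-std}(3),
\[
\mathbf E_0[\tau_{B(0,r)}]\ge\mathbf E_0[\tau_U]\ge c\,r\,Kv(m)\ge(\log\ell)^{-C}\,r\ell\,\psi(r).
\]
So the upper envelopes in the second and third rows are attained.

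\subsubsection*{Trees}
It remains to treat the lower envelope of the heat kernel. Fix $\varepsilon>0$ and a large integer $q$, and put $\beta=q^2$. In this part, $c$ and $C$ do not depend on $q$, while $c_q$ and $C_q$ may.

\emph{Step 1: the blueprint.} We first draw a pattern in the square $[0,1]\times[-\frac12,\frac12]$. The \emph{entrance} of a square is the midpoint of its left side. The \emph{hub} of the pattern is the segment $\{0\}\times[-\beta^{-2},\beta^{-2}]$. Place $\beta$ squares of side $1/(8q)$ in a $q\times q$ array of spacing $1/(4q)$, inside $[\frac12,\frac78]\times[-\frac14,\frac14]$.

Join the hub to their entrances by $\beta$ disjoint axis-parallel arcs, running through the gaps between the squares. We choose the arcs to have length at most $4$, to begin with a horizontal segment of length $1/4$, to end with a horizontal segment, and to stay to the left of the last column.

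Scale the pattern to side $Km$ and put its entrance at $(20m,0)$. This is level $0$. Repeat the pattern in each small square, and continue in the same way. There are $\beta^j$ squares of level $j$, each of side $L_j=Km(8q)^{-j}$. Put
\[
m_j=q^jm,\qquad n_j=L_j/m_j=K(8\beta)^{-j},\qquad r_j=n_j\rho(m_j).
\]
Stop at the last level $J$ with $n_J\ge\log^3K$. The endpoints of the arcs of level $J$ are the \emph{leaves}.

Let $N=4Km$. Let $\Gamma$ consist of $\partial\La_{20m}$, all hubs and arcs, and one horizontal ray from a rightmost leaf to $\partial\La_{2N}$. Define
\[
w(x)=m\vee\max_{j\le J}\Big(m_j-\tfrac1{1000}\operatorname{dist}(x,\text{squares of level }j)\Big).
\]
On the hubs and arcs of level $j$ we have $w=m_j$, except on a final piece of each arc, of length at most $C_qm_j$. The cost is at most $C_q\sum_j\beta^jn_j\le C_qK$. Non-adjacent segments of level $j$ are at distance at least $c_qL_j$, which is much larger than $m_j\log K$. So the corridor is a thickened tree.

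Since $\rho(m_i)\le C\beta^{i-j}\rho(m_j)$ and $T(m_j)\le C\beta^{2j}T(m)$, we have
\begin{equation}\label{eq-levels}
r_i\le C8^{j-i}r_j\quad(i\ge j),\qquad n_j^2T(m_j)\le C64^{-j}\Theta,\qquad\text{where }\Theta=K^2T(m).
\end{equation}

\emph{Step 2: resistances.} For a hub $\mathsf h$ of level $j$, let $A(\mathsf h)$ be the set of vertices of $U_N$ within distance $100m_j$ of it. For a leaf $y$, define $A(y)$ in the same way, with $j=J$. Let $A_*$ be the union of the sets $A(y)$. Let $U$ be the set of vertices reached from $0$ without entering $A_*$.

Take a vertex of $U_N$ in the part of the corridor of level $j$, and follow a path from it towards $0$. By (B4), this path meets $\mathcal H$ or $\La_{20m}$ within $C_q\log K$ adapted boxes. So the vertex is within resistance
\[
e_j=C_q\rho(m_j)\log K
\]
of a nearby vertex of $\mathcal H$. For large $K$ we have $e_j\le r_j/\beta^2$.

By (B2) and (B3), the resistance along $\mathcal H$ is at most $Cr_j$ across an arc of level $j$, and at most $Cr_j/\beta^2$ across a hub. Send a unit flow from $x\in A(\mathsf h)$ to the leaves below $\mathsf h$, splitting it equally at every hub. By \eqref{eq-levels},
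\begin{equation}\label{eq-down}
R(x,A_*)\le C\sum_{i\ge j}\beta^{j-i}\,\frac{r_i}\beta\le\frac{Cr_j}\beta .
\end{equation}
In the same way, $R(x,A_*)\le C_qr_j$ for every $x\in U$ in the corridor of a level-$j$ pattern. The flow for this bound stays in the $\frac32$-fold enlargement of the square of that pattern.

Let $\mathsf h'$ be a child of $\mathsf h$; it is a hub or a leaf. Every path from $x\in A(\mathsf h)$ to $A(\mathsf h')$ runs along the first segment of the arc between them. As in \eqref{eq-tube},
\begin{equation}\label{eq-across}
R(x,A(\mathsf h'))\ge cr_j .
\end{equation}

\emph{Step 3: harmonic measure.} To leave $U$ at a given leaf, the walk must visit in order the sets $A(\mathsf h)$ of all its ancestors. By Proposition \ref{prop-std}(4), \eqref{eq-down} and \eqref{eq-across}, each step has probability at most $C/\beta$. Hence
\[
h:=\max_y\mathbf P_0[X_{\tau_U}\in A(y)]\le(C/\beta)^{J+1}.
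\]

\emph{Step 4: the exit time.} Let $f$ vanish outside $U$. For $x$ in the corridor of a level-$j$ pattern, $f(x)^2$ is at most $C_qr_j$ times the energy of $f$ in the enlarged square. By (B3), that part of the corridor has volume at most $C_qn_jv(m_j)$. The enlarged squares of one level are disjoint. Summing over the levels and using \eqref{eq-levels}, we obtain
\[
\|f\|^2\le C_q\Theta\,\D(f).
\]
So the principal Dirichlet eigenvalue of $U$ is at least $c_q/\Theta$.

Also $\mu(U)\le K^3v(m)$, and every $x\in U$ is within resistance $K^2\rho(m)$ of all the vertices counted in a rich box near the origin. By Proposition \ref{prop-std}(1), $p_u(x,x)\le C/v(m)$ for $x\in U$ and $u\ge\Theta$. Put $s=\Theta\log^2K$, and let $p^U$ be the heat kernel killed outside $U$. For large $K$,
\[
\mathbf P_0[\tau_U>s]^2\le\mu(U)\,p^U_{2s}(0,0)\le CK^3\e^{-c_qs/\Theta}\le K^{-10}.
\]

\emph{Step 5: conclusion.} Every vertex of $A(y)$ is within resistance $Ce_J$ of the $cv(m_J)$ vertices counted in a rich box at $y$. The neighbourhoods used for different leaves are disjoint. Hence
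\[
\sum_y\max_{A(y)}f^2\le C\|f\|^2/v(m_J)+Ce_J\D(f).
\]
By \eqref{eq-levels}, $e_Jv(m_J)\le s$. So \eqref{eq-leaf} holds with $v=cv(m_J)$, and Theorem \ref{thm-harm} gives
\[
p_{8s}(0,0)\le\frac{C(C/\beta)^J}{v(m_J)}+\frac{CK^{-10}}{v(m)} .
\]
We have $K/(8\beta\log^3K)\le(8\beta)^J\le K$. So if $q$ is large enough, then $C^J\le K^\varepsilon$ and $\beta^J\ge K^{1-\varepsilon}$ for all large $K$. Then $m_J\ge K^{(1-\varepsilon)/2}m$, and so $v(m_J)\ge cK^{-\varepsilon}v(\sqrt Km)$. Finally, $\Phi_+(8s)\le(\log K)^CKv(\sqrt Km)$. Therefore
\[
p_{8s}(0,0)\le\frac{CK^{3\varepsilon}}{Kv(\sqrt Km)}\le\frac{\ell^{4\varepsilon}}{\Phi_+(8s)} .
\]
Since $\varepsilon$ is arbitrary, the lower envelope of the heat kernel is attained.

\begin{proof}[Proof of Theorem \ref{thm-lil}]
The table follows from \eqref{eq-bounds} and the three constructions. It remains to compare the envelopes with the typical orders. For $x\ge1$, write $\pi=\pi(n,xn)$, so that $\pi\le Cx^{-c}$. By (P1) and \eqref{eq-scale},
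\[
\frac{v(xn)}{v(n)}\asymp x^2\pi,\qquad\frac{\rho(xn)}{\rho(n)}\le C\pi\,\frac{v(xn)}{v(n)},\qquad cx^{2+c}\le\frac{T(xn)}{T(n)}\le Cx^{4-c}.
\]
The last estimate gives the claim for the fourth row. The second gives $\psi(r)\ge c\ell^{1+c}\psi(r/\ell)$, and hence the claim for the two middle rows.

For the first row, put $n=\mathsf n(t/\ell^2)$ and $xn=\mathsf n(t)$. Then $T(xn)/T(n)\asymp\ell^2$, so $c\sqrt\ell\le x\le C\ell^{1-c}$. The second estimate gives $v(xn)/v(n)\ge c\ell\pi^{-1/2}$. Thus $\Phi_-(t)\le C\ell^{-c}\varphi(t)$. On the other hand,
\[
\varphi(t)\le C(x^2/\ell)\,v(\sqrt\ell\,n)\le C\ell^{-c}\,\Phi_+(t).\qedhere
\]
\end{proof}

\begin{remark}\label{rem-ass}
The constructions give the events in Assumptions B and C of \cite{FHK26}, with $\psi(r)$ in place of $r^{d_f}$ and with $\lambda=\log K$.

For the tube, \eqref{eq-tube} and \eqref{eq-tube2} give $R(0,B(0,r)^c)\ge r/(2\lambda)$ and $\bm V(0,r)\le\psi(r)/h_2$, where $h_2\asymp\psi(r)/(Kv(m))\ge K^c$. They also give $\bm V(0,r/(4\lambda))\ge\psi(r/(4\lambda))/(\lambda^Ch_2)$. These are the events of B(2) and C(1). The growth condition in C(1) holds because $h_2$ exceeds every power of $\lambda$.

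For the room, $R(0,B(0,r)^c)\ge r/(2\lambda)$, and \eqref{eq-room} gives $\bm V(0,r/(4\lambda))\ge K^{1/2}\psi(r)$. These are the events of B(1) and C(2).
\end{remark}

\section{Proof of the results in Section \ref{sec-gen}}

Compare $f(x)$ with the smallest value of $|f|$ on $B(x,r)$. This gives $|f(x)|\le\sqrt{r\D(f)}+\|f\|/\sqrt{\bm V(x,r)}$. By the Cauchy--Schwarz inequality, for every $\alpha>0$,
\begin{equation}\label{eq-point}
f(x)^2\le\Big(r+\frac1{\alpha\bm V(x,r)}\Big)\big(\D(f)+\alpha\|f\|^2\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-std}]
The resolvent density $\int_0^\infty\e^{-\alpha s}p_s(x,x)\,ds$ is the supremum of $f(x)^2/(\D(f)+\alpha\|f\|^2)$ over $f$. So \eqref{eq-point} with $\alpha=1/t$ gives
\[
\int_0^tp_s(x,x)\,ds\le\e\,\big(r+t/\bm V(x,r)\big).
\]
Since $p_s(x,x)$ is decreasing, (1) follows.

Let $g_U$ be the Green function killed outside $U$. Then $g_U(y,x)\le g_U(x,x)=R_U$. The Markov property at time $t$ gives
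\[
R_U\le\int_0^tp_s(x,x)\,ds+R_U\,\mathbf P_x[\tau_U>t].
\]
This proves the first part of (2). The second part is the Cauchy--Schwarz inequality.

The function $g_U(x,\cdot)/R_U$ has energy $1/R_U$ and equals $1$ at $x$. So it is at least $1/2$ on $B(x,R_U/4)$. Summing against $\mu$ gives (3).

For (4), an excursion from $x$ hits $A$ with probability $1/(\mu_xR(x,A))$, and similarly for $A'$. Consider the first excursion that hits $A\cup A'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cut}]
Put $\alpha=6A\lambda^2/T$ and $u(x)=\mathbf E_x[\e^{-\alpha\tau_U}]$. Put $\phi=\e^{-\lambda\xi}-\e^{-\lambda H}$ and $f=u\phi$. The function $\phi$ vanishes outside $U$. Testing the equation for $u$ in $U$ against $u\phi^2$ gives $\sum_e\nabla u\,\nabla(u\phi^2)+\alpha\|f\|^2=0$. On every edge,
\[
(\nabla f)^2=\nabla u\,\nabla(u\phi^2)+u(e^-)u(e^+)(\nabla\phi)^2 .
\]
If $\lambda A\le1$, then $(\nabla\phi)^2\le3\lambda^2(\nabla\xi)^2\e^{-\lambda\xi(e^-)-\lambda\xi(e^+)}$. Also $u\e^{-\lambda\xi}\le f+\e^{-\lambda H}$. Hence, by \eqref{eq-cs},
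\[
\D(f)+\alpha\|f\|^2\le3A\lambda^2\big(\D(f)+\|f\|^2/T\big)+6\lambda^2\e^{-2\lambda H}\D(\xi).
\]
If $6A\lambda^2\le1$, the first term on the right can be absorbed. We obtain
\[
\D(f)+\alpha\|f\|^2\le12\lambda^2\e^{-2\lambda H}\D(\xi).
\]
Now apply \eqref{eq-point} at $0$. Since $\phi(0)\ge1/2$ and $\mathbf P_0[\tau_U\le t]\le\e^{\alpha t}u(0)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-harm}]
Let $\|f\|=1$ and $g_u(x)=\mathbf E_x[f(X_u)]$. By the spectral theorem, for $u\ge3s$, both $g=g_u$ and $g=s\,\partial_ug_u$ satisfy $\|g\|^2+s\D(g)\le1$. Put
\[
G_i=\sup_{3s\le u\le4s}\max_{A_i}|g_u|\le\max_{A_i}|g_{3s}|+\int_{3s}^{4s}\max_{A_i}|\partial_ug_u|\,du .
\]
By \eqref{eq-leaf} and Minkowski's inequality, $\sum_iG_i^2\le4/v$. The strong Markov property at time $\tau_U\wedge s$ gives
\[
|g_{4s}(0)|\le\sum_i\mathbf P_0[X_{\tau_U}\in A_i]\,G_i+\mathbf P_0[\tau_U>s]\max_{x\in U}|g_{3s}(x)| .
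\]
By the Cauchy--Schwarz inequality, the first sum is at most $(4h/v)^{1/2}$, and $|g_{3s}(x)|^2\le p_{6s}(x,x)$. Finally, $p_{8s}(0,0)$ is the supremum of $g_{4s}(0)^2$ over all such $f$.
\end{proof}

\end{document}
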